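\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mint}{-\!\!\!\!\!\!\int}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheeger and Kleiner that a
Lipschitz map from a PI space to a Banach space with the Radon--Nikodym
Property is differentiable almost everywhere. There is no need to
construct curves in independent directions. A lemma of linear algebra
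takes the place of that step, and the Poincar\'e inequality is applied
only once.
\end{abstract}

\title[A short proof of RNP differentiability]
{A short proof of the differentiability of RNP valued Lipschitz maps
on PI spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(X,d,\mu)$ is a {\em PI space}. Thus $X$ is a complete
quasi-convex metric space, $\mu$ is the completion of a Borel measure
which is positive and finite on balls, and there are constants
$\kappa,\tau>0$ and $\lambda,p\in[1,\infty)$ such that every ball $B$,
of any radius $r$, satisfies
\begin{equation}
\label{doubling}
\mu(2B)\leq 2^\kappa\mu(B)
\end{equation}
and
\begin{equation}
\label{poincare}
\mint_B|h-h_B|\,d\mu\leq
\tau r\left(\mint_{\lambda B}g^p\,d\mu\right)^{1/p}.
\end{equation}
Here $sB$ is the concentric ball of radius $sr$, barred integrals are
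averages, $h:X\to\R$ is any continuous function, $h_B$ is its average
over $B$, and $g$ is any {\em upper gradient} of $h$. The last
condition means that $g:X\to[0,\infty]$ is Borel and
$|h(c(b))-h(c(a))|\leq\int_a^b g(c(t))\,dt$ for every curve
$c:[a,b]\to X$ parametrized by arclength; see \cite{HeKo,hei}.

For a Lipschitz map $u$ from $X$ to a real Banach space $V$, put
$$
\Lip_xu=\limsup_{z\to x}\frac{\|u(z)-u(x)\|}{d(z,x)}\,,
$$
with the value $0$ if $x$ is isolated. This is a seminorm in $u$.
A {\em chart} is a pair $(U,y)$, with $U\subset X$ measurable and
$y:X\to\R^k$ Lipschitz. An {\em atlas} is a countable family of charts
which covers almost all of $X$.

\begin{definition}
\label{diffdef}
A Lipschitz map $f:X\to V$ is {\em differentiable at $x\in U$} in the
chart $(U,y)$ if there is a unique linear map $D_xf:\R^k\to V$ with
$$
\Lip_x(f-D_xf\circ y)=0\,.
$$
It is {\em differentiable almost everywhere} with respect to an atlas
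if, in each chart, this holds for almost every $x\in U$, and the partial
derivatives $x\mapsto D_xf(e_m)$, $1\leq m\leq k$, agree almost
everywhere with Borel maps $U\to V$.
\end{definition}

Cheeger \cite[Theorem 4.38]{cheeger} constructed an atlas for which all
real valued Lipschitz functions are differentiable almost everywhere.
Let any atlas with this property be given. A Banach space $V$ has the
{\em Radon--Nikodym Property} (RNP) when Lipschitz curves in $V$ have a
derivative at almost every time. Our purpose is to give a simple proof
of the main result of \cite{CK}.

\begin{theorem}[Cheeger--Kleiner]
\label{main}
If $V$ has the RNP and $f:X\to V$ is Lipschitz, then $f$ is
differentiable almost everywhere with respect to the given atlas.
\end{theorem}

Besides the atlas, which is part of the statement, we use only textbook
facts: the Hahn--Banach theorem, calculus on the real line, and the
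Lebesgue density theorem for doubling measures
\cite[Theorem 1.8]{hei}. Note that in a general metric measure space,
such an atlas need not differentiate RNP valued maps \cite{schioppa}.

\vskip2mm
\noindent
{\bf Discussion of the argument.}

We may regard $V$ as a subspace of $\ell^\infty$. Differentiating the
coordinates of $f$ in a chart $(U,y)$ gives a {\em weak derivative}
$T_x:\R^k\to\ell^\infty$. The difficulty is that $T_x$ is not known to
take values in $V$. However, the RNP shows that $T_xv\in V$ when $v$ is
the velocity of a curve at a typical time, and upper gradients see only
such directions.

We therefore take {\em any} linear map $A:\R^k\to V$ which agrees with
$T_x$ on $T_x^{-1}(V)$, and prove directly that $A$ is the derivative
at $x$. For this we consider the inequalities
$$
\|T_xv-Qv\|\leq \frac{|v|}{n}+n\dist(T_xv,V)\qquad (v\in\R^k)\,,
$$
where $n$ is a positive integer and $Q$ runs through a countable dense
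set of linear maps $\R^k\to V$. Each pair $(Q,n)$ defines a Borel set of
points $x$. Along curves the last term vanishes, so the Poincar\'e
inequality gives $\Lip_x(f-Q\circ y)\leq C/n$ at the density points of
this set. By linear algebra, $x$ belongs to the set whenever $n$ is
large and $\|Q-A\|\leq 1/n$. Letting $n\to\infty$ finishes the proof.

\vskip2mm
\noindent
{\bf Relation with earlier proofs.}

The proof in \cite{CK} has three parts. One shows that the velocities
of curves span almost every tangent space. It uses Suslin sets,
together with either the Poincar\'e inequality or the theory of minimal
upper gradients. Another obtains the measurability of the weak
derivative from the Asymptotic Norming Property, through a theorem of
Ghoussoub and Maurey \cite{GM}. The remaining part uses the Poincar\'e
inequality to turn a measurable weak derivative into a true one.

Bate and Li \cite{BL} later characterized the spaces on which RNP
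valued maps can be differentiated. They form partial derivatives along
Alberti representations, that is, decompositions of $\mu$ into measures
on curve fragments, whose existence comes from \cite{bate}. Recently
Caama\~no, Eriksson-Bique and Soultanis
\cite[Theorems 1.5 and 1.6, Remark 1.7]{CES} gave another
characterization which yields Theorem \ref{main}. It is based on the
fragment-wise charts of \cite{BES}, and so again on independent Alberti
representations.

Each of these routes requires a theorem supplying curves, or fragments,
in $k$ independent directions. The present proof needs no such theorem.
It also uses no measures on spaces of curves, Suslin sets, minimal
upper gradients or renorming. Of the three parts of \cite{CK}, only an
estimate of the kind needed for the last one remains, and we prove it
in full (Proposition \ref{density}).

Several ingredients are borrowed. The weak derivative on PI spaces is
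from \cite{GFDA,CK}; compare \cite{AK} and
\cite[Proposition 5.1]{CDJPS}. The observation that it maps velocities
into $V$ is from \cite{CK}, as is the use, at a density point of a set,
of an upper gradient which is small on that set. The chain of balls in
Section \ref{seccurves} is the usual one \cite{HeKo,HaKo}, and
measurability is checked as in the proof of Pettis' theorem. What is
new, to our knowledge, is the use of the inequalities displayed above
to bypass the construction of curves.

\section{Linear preliminaries}
\label{seclinear}

By (\ref{doubling}), $X$ is separable, and hence so is the closed
linear span of $f(X)$. This subspace inherits the RNP, because it
contains the limits of the difference quotients of its curves. To
construct the derivative, we may therefore assume that $V$ is separable.
By the Hahn--Banach theorem, $V$ is then linearly isometric to a closed
subspace of $\ell^\infty$. From now on $V\subset\ell^\infty$, and we
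write $f=(f_1,f_2,\ldots)$.

\begin{lemma}
\label{linear}
For every linear map $T:\R^k\to\ell^\infty$ there are a linear map
$A:\R^k\to V$ and a number $M<\infty$ such that
$$
\|Tv-Av\|\leq M\dist(Tv,V)\qquad\text{for all } v\in\R^k.
$$
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $E=T^{-1}(V)$, and put
$A=TP$. Since $V$ is closed, $w\mapsto\dist(Tw,V)$ is a norm on the
finite dimensional space $E^\perp$. Hence $\|Tw\|\leq M\dist(Tw,V)$ on
$E^\perp$, for some $M$. Take $w=v-Pv$, and use $Av\in V$.
\end{proof}

\section{The weak derivative}
\label{secweak}

Fix a chart $(U,y)$ of the atlas. After multiplying $f$ and $y$ by
positive constants, we may assume that both are $1$-Lipschitz. After
removing a null set from $U$, we may assume that $U$ is Borel, that
every $f_i$ is differentiable at {\em every} point of $U$, and that the
maps $x\mapsto D_xf_i$ are Borel.

Let $x\in U$. The uniqueness of $D_xf_i$ says that
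\begin{equation}
\label{norm}
a\mapsto\Lip_x(a\circ y)\quad\text{is a norm on }(\R^k)^*.
\end{equation}
The sequence $(D_xf_i)_i$ is bounded in this norm, since
$\Lip_x(D_xf_i\circ y)=\Lip_xf_i\leq1$. As all norms on $(\R^k)^*$ are
equivalent,
$$
T_xv=(D_xf_1(v),D_xf_2(v),\ldots)
$$
defines a linear map $T_x:\R^k\to\ell^\infty$, the
{\em weak derivative} of $f$ at $x$.

\begin{lemma}
\label{weak}
\mbox{}

1. For $v\in\R^k$ and $w\in V$, the functions $x\mapsto\|T_xv-w\|$ and
$x\mapsto\dist(T_xv,V)$ are Borel on $U$.

2. Let $c:[a,b]\to X$ be $1$-Lipschitz. For almost every
$t\in c^{-1}(U)$, the derivatives $v=(y\circ c)'(t)$ and
$(f\circ c)'(t)$ exist, and
$$
|v|\leq1\,,\qquad T_{c(t)}v=(f\circ c)'(t)\in V\,.
$$
\end{lemma}

\begin{proof}
1. The first function is $\sup_i|D_xf_i(v)-w_i|$. The second is the
infimum of the first over $w$ in a countable dense subset of $V$.

2. The $1$-Lipschitz curves $y\circ c$ and $f\circ c$ are differentiable
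at almost every $t$, the latter by the RNP. If $t$ is such a time and
$x=c(t)\in U$, then for each $i$, as $s\to t$,
$$
f_i(c(s))-f_i(x)=D_xf_i\bigl(y(c(s))-y(x)\bigr)+o(|s-t|)\,.
$$
Dividing by $s-t$ shows that the $i$-th coordinate of $(f\circ c)'(t)$
is $D_xf_i(v)$.
\end{proof}

\begin{remark}
This remark only serves to compare conventions. In \cite{CK}, the
derivative is required to be unique as a Borel map modulo null sets,
rather than pointwise. This also gives (\ref{norm}) almost everywhere,
so the same atlases are allowed. Indeed, let $K_x$ be the kernel of the
seminorm in (\ref{norm}), and identify $(\R^k)^*$ with $\R^k$. Then
$$
\dist(a,K_x)=\sup_{n\geq1}\,\inf_{b\in\Q^k}
\bigl(|a-b|+n\Lip_x(b\circ y)\bigr)
$$
is Borel in $x$. By polarization, so is the matrix of the orthogonal
projection onto $K_x$. Its rows are Borel derivatives of the zero
function, so they vanish almost everywhere.
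\end{remark}

\section{Curves and density points}
\label{seccurves}

Recall that $x$ is a {\em density point} of a Borel set $S$ if
$\mu(B_r(x)\setminus S)/\mu(B_r(x))\to0$ as $r\to0$. By the Lebesgue
density theorem, almost every point of $S$ is a density point. The
Poincar\'e inequality enters through the following estimate, in which
$C=12\cdot4^\kappa\tau$.

\begin{proposition}
\label{density}
Let $u:X\to V$ be Lipschitz, $S\subset X$ Borel, and $\eps>0$. Suppose
that for every $1$-Lipschitz curve $c$ in $X$ and almost every
$t\in c^{-1}(S)$, the derivative $(u\circ c)'(t)$ exists and has norm
at most $\eps$. Then $\Lip_xu\leq C\eps$ at every density point $x$
of $S$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition
\ref{density}]
Let $\mathcal Q$ be a countable set of linear maps $\R^k\to V$ which is
dense in the operator norm. For $Q\in\mathcal Q$ and an integer
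$n\geq1$, let $S_{Q,n}$ be the set of $x\in U$ such that
\begin{equation}
\label{sets}
\|T_xv-Qv\|\leq\frac{|v|}{n}+n\dist(T_xv,V)
\qquad\text{for all }v\in\R^k.
\end{equation}
By continuity it suffices to test $v\in\Q^k$, so $S_{Q,n}$ is Borel by
part 1 of Lemma \ref{weak}.

Let $c$ be a $1$-Lipschitz curve. For almost every
$t\in c^{-1}(S_{Q,n})$, part 2 of the lemma shows that the last term of
(\ref{sets}) vanishes for $x=c(t)$ and $v=(y\circ c)'(t)$, and hence
that
$$
\bigl\|\bigl((f-Q\circ y)\circ c\bigr)'(t)\bigr\|
=\|T_{c(t)}v-Qv\|\leq\frac1n\,.
$$
There are countably many pairs $(Q,n)$. So by Proposition \ref{density}
and the density theorem, there is a Borel null set $N$ such that, for
all $Q$ and $n$,
\begin{equation}
\label{estimate}
\Lip_x(f-Q\circ y)\leq\frac Cn
\qquad\text{for all }x\in S_{Q,n}\setminus N.
\end{equation}

Now fix $x\in U\setminus N$, and let $A:\R^k\to V$ and $M$ be given by
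Lemma \ref{linear} for $T=T_x$. For $n\geq M$, choose $Q\in\mathcal Q$
with $\|A-Q\|\leq1/n$. Then $x\in S_{Q,n}$ by the triangle inequality,
and (\ref{estimate}) gives
$$
\Lip_x(f-A\circ y)\leq\Lip_x(f-Q\circ y)+\|A-Q\|\leq\frac{C+1}{n}\,.
$$
Letting $n\to\infty$, we obtain $\Lip_x(f-A\circ y)=0$.

It remains to check uniqueness and measurability. Let $A'$ be another
linear map with $\Lip_x(f-A'\circ y)=0$; it may take values in the
original, possibly nonseparable, target. For each bounded linear
functional $\phi$ we have $\Lip_x(\phi\circ(A-A')\circ y)=0$, so
$\phi\circ(A-A')=0$ by (\ref{norm}). Thus $A'=A$, and $f$ is
differentiable at $x$. The $i$-th coordinate of $A$ must be $D_xf_i$,
so $D_xf=T_x$ on $U\setminus N$. By part 1 of Lemma \ref{weak}, the
preimage of any ball of $V$ under $x\mapsto D_xf(e_m)$ is a Borel
subset of $U\setminus N$. Since $V$ is separable, this map, extended by
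zero, is Borel.
\end{proof}

\begin{proof}[Proof of Proposition \ref{density}]
Let $L$ be the Lipschitz constant of $u$, and put
$g=\eps+L\chi_{X\setminus S}$. Let $h=\phi\circ u$, where $\phi\in V^*$
and $\|\phi\|\leq1$. For every $1$-Lipschitz curve $c$, the function
$h\circ c$ is $L$-Lipschitz, and so by hypothesis
$|(h\circ c)'|\leq g\circ c$ almost everywhere. Thus $g$ is an upper
gradient of $h$.

Let $z\neq x$ and $r=d(z,x)$. For $j\in\Z$, let $B_j$ be the ball of
radius $2^{1-|j|}r$, centered at $x$ if $j\geq0$ and at $z$ if $j<0$.
Put
$$
\theta_j(z)=\frac{\mu(\lambda B_j\setminus S)}{\mu(\lambda B_j)}
\leq 1\,.
$$
If $B'$ is the smaller and $B$ the larger of two consecutive balls, then
$B'\subset B\subset4B'$, so by (\ref{doubling}),
$$
|h_{B'}-h_B|\leq4^\kappa\mint_B|h-h_B|\,d\mu\,.
$$
The averages $h_{B_j}$ tend to $h(x)$ as $j\to\infty$, and to $h(z)$ as
$j\to-\infty$. Summing over consecutive pairs, and then using
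(\ref{poincare}) and Minkowski's inequality, we get
\begin{align*}
|h(z)-h(x)|
&\leq2\cdot4^\kappa\sum_{j\in\Z}\;\mint_{B_j}|h-h_{B_j}|\,d\mu\\
&\leq2\cdot4^\kappa\tau r\sum_{j\in\Z}2^{1-|j|}
\bigl(\eps+L\,\theta_j(z)^{1/p}\bigr)\,.
\end{align*}
The last expression does not depend on $\phi$, and
$\sum_j2^{1-|j|}=6$. Hence
\begin{equation}
\label{chain}
\frac{\|u(z)-u(x)\|}{d(z,x)}\leq
C\eps+\frac{CL}{6}\sum_{j\in\Z}2^{1-|j|}\,\theta_j(z)^{1/p}.
\end{equation}

Since $x$ is a density point of $S$, we have $\theta_0(z)\to0$ as
$z\to x$. Moreover
$\lambda B_j\subset\lambda B_0\subset2^{|j|+1}\lambda B_j$, so
(\ref{doubling}) gives
$\theta_j(z)\leq2^{\kappa(|j|+1)}\theta_0(z)\to0$ for each fixed $j$.
As $\theta_j\leq1$, the sum in (\ref{chain}) tends to $0$ by dominated
convergence. Therefore $\Lip_xu\leq C\eps$.
\end{proof}

\begin{remark}
The RNP was used only in part 2 of Lemma \ref{weak}. So the proof
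applies to a Lipschitz map $f$ into any Banach space, provided that
$f\circ c$ is differentiable almost everywhere for each Lipschitz curve
$c$. Once the atlas is given, the completeness and quasi-convexity of
$X$ play no role.
\end{remark}

\end{document}
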